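\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Err}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\begin{frontmatter}

\title{The exact error caused by numerical noise\\ in time-dependent statistics of chaotic dynamic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncation and round-off error destroy the individual trajectories of a chaotic simulation, so that only its statistics can be trusted. Li and Liao observed in three convection models that even the statistics can fail while they depend on time. In this paper the size of this failure is determined. Consider any smooth finite-dimensional system, an ensemble of microscopic spread around almost any Lyapunov regular point, and a time interval equal to any fixed multiple of the predictability time. It is proved that the largest error in a statistic of the computed paths is asymptotically equal to the total variation distance between two explicit random vectors in the unstable directions. No uniform hyperbolicity, ergodicity or mixing is assumed, and zero Lyapunov exponents are allowed. The formula yields a necessary and sufficient condition for reliable statistics, and the sharp noise level up to which the error can be cancelled by changing the initial ensemble. It applies to almost every point in the basin of the classical Lorenz attractor. For that system we also prove that round-off of size $\varepsilon$, acting on an initial spread $\sigma$ that is a higher power of $\varepsilon$, produces a false equilibrium. To leading order it lasts from time $\lambda^{-1}\ln(1/\varepsilon)$ to time $\lambda^{-1}\ln(1/\sigma)$, where $\lambda$ is the positive Lyapunov exponent.
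\end{abstract}

\begin{keyword}
chaos \sep numerical noise \sep time-dependent statistics \sep shadowing \sep Lorenz attractor
\end{keyword}

\end{frontmatter}

\section{Introduction}

A chaotic system amplifies small errors exponentially \cite{Lorenz}, and a computed trajectory is lost after a time proportional to the number of correct digits. The usual response is to compute statistics instead. Li and Liao \cite{LiLiao} tested this practice on three truncations of Rayleigh--B\'enard convection \cite{Saltzman}, with clean numerical simulation (CNS) \cite{Liao} as the benchmark. For an ensemble of initial spread $10^{-30}$, they found that numerical noise spoils the statistics during the transient, although the final steady statistics are unchanged. Later computations showed a large-scale influence of noise on sustained turbulence \cite{QinLiao}, and suggested that numerical noise is approximately equivalent to a physical disturbance \cite{LiaoQin}. These findings are empirical. They give no formula for the error and no criterion for its absence.

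Existing theory treats neighbouring questions. Stochastic stability concerns steady statistics \cite{Kifer}, as does the recent finite-precision analysis of Ah-Weng and Coveney \cite{AhWeng}. Shadowing gives a true orbit near a computed one \cite{HYG,ChowPalmer}, but that orbit need not be statistically typical \cite{CW}. Tupper \cite{Tupper} proposed to compare the probability laws of whole paths and related this to a weak form of shadowing; we adopt his point of view. The closest results are those on the emergence of random initial conditions \cite{Bakhtin,BCK,BCHK}. They show that small noise near an unstable \emph{equilibrium} acts, on the time scale of the escape, as a random displacement of the starting point.

Here the equilibrium is replaced by a typical chaotic orbit, the time interval extends far beyond the escape from that orbit, and the statistical error is computed exactly in the small-noise limit (Theorem~\ref{thm:main}). The upper bound comes from a shadowing map that is injective and almost preserves volume. The matching lower bound comes from a linear relation that every pair of nearby computed and true paths must satisfy. Theorem~\ref{thm:single} treats statistics at a single time, and Corollary~\ref{cor:lorenz} proves, for the Lorenz equation, the premature equilibrium reported in \cite{LiLiao}. All results are analytical.

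\section{Mathematical equations}

After a linear rescaling, and up to the rounding of its printed coefficients, the three-mode model of \cite{LiLiao} is the classical Lorenz equation
\begin{equation}\label{lorenz}
\dot{\mathsf x}=10(\mathsf y-\mathsf x),\qquad
\dot{\mathsf y}=28\mathsf x-\mathsf y-\mathsf x\mathsf z,\qquad
\dot{\mathsf z}=\mathsf x\mathsf y-\tfrac83\mathsf z .
\end{equation}
More generally, let $\Phi$ be a $C^2$ diffeomorphism of $\R^d$ such that $D\Phi$, $(D\Phi)^{-1}$ and $D^2\Phi$ are bounded. For a differential equation, $\Phi$ is the exact solution map over a fixed time step $h$, and the bounds are obtained by cutting off the vector field outside a large region containing the motion. A numerical scheme is a map $\Psi$ with small truncation error $\delta=\|\Psi-\Phi\|_{C^1}$. It is then a diffeomorphism too.

The computed ensemble $X$ and a clean ensemble $Y$, both with centre $x$, are
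\begin{align}
X_0&=x+\sigma Z, & X_{n+1}&=\Psi(X_n)+\varepsilon\xi_n, \label{num}\\
Y_0&=x+\sigma' Z', & Y_{n+1}&=\Phi(Y_n).
\end{align}
As in \cite{LiLiao}, round-off is modelled by a random vector added at each step. The $\xi_n$ are independent of each other and of $Z$, and have a common fixed density with finite mean. The densities of $Z$ and $Z'$ may depend on the parameters, but stay in a fixed compact subset of $L^1(\R^d)$. The \emph{true} ensemble is the clean one with $\sigma'=\sigma>0$ and $Z'=Z$. Angle brackets denote expectation.

The statistical error over $N$ steps at resolution $r$ is
\begin{equation}
\Err_{N,r}(X,Y)=\sup_\varphi\big|\langle\varphi(X_0,\dots,X_N)\rangle-\langle\varphi(Y_0,\dots,Y_N)\rangle\big|,
\end{equation}
where $\varphi$ takes values in $[0,1]$ and has Lipschitz constant at most $1/r$ for the norm $\max_n|\cdot|$. Thus $\Err$ controls means, moments and multi-time correlations of bounded Lipschitz quantities. By Kantorovich duality \cite{Villani},
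\begin{equation}\label{dual}
\Err_{N,r}(X,Y)=\min\Big\langle \min\Big\{1,\ r^{-1}\max_{n\le N}|X_n-Y_n|\Big\}\Big\rangle,
\end{equation}
the outer minimum being over all couplings of $X$ and $Y$. We write $\TV(U,U')=\sup_B|\Pr(U\in B)-\Pr(U'\in B)|$. This is the least value of $\Pr(U\ne U')$ over all couplings, and it is lower semicontinuous under convergence in law.

For a point $y$, put $y_n=\Phi^n(y)$, $A_n=D\Phi(y_n)$ and $M_n=D\Phi^n(y)$. The point is \emph{regular} if there are an orthonormal basis $e_1,\dots,e_d$ and exponents $\chi_1\ge\dots\ge\chi_d$ with
\begin{equation}\label{regular}
\lim_{n\to\infty}\frac1n\ln|M_ne_i|=\chi_i,\qquad
\lim_{n\to\infty}\frac1n\ln|M_n^{-T}e_i|=-\chi_i .
\end{equation}
This is Lyapunov's forward regularity, written in an orthonormal basis adapted to the Lyapunov filtration. The basis can be chosen measurably in $y$ \cite{BP}. By Oseledets' theorem, almost every point is regular in an invariant region of finite volume on which $\Phi$ preserves volume. Proposition~\ref{prop:lorenz} below shows the same in the basin of the Lorenz attractor.

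\section{Statistical Results}

\subsection{The error formula}

Let $\rho=\sigma+\varepsilon+\delta$. Fix $\tau>0$ and $0<a<1$, and set
\begin{equation}\label{scales}
N=\lfloor\tau\ln(1/\rho)\rfloor,\qquad r=\rho^a,\qquad \kappa=\frac{1-a}{\tau}.
\end{equation}
An error of size $\rho$ reaches the resolution $r$ within $N$ steps if it grows at a rate above $\kappa$. For a regular centre $x$, let $P$ be the orthogonal projection onto $E=\operatorname{span}\{e_i:\chi_i>\kappa\}$, and let $Q=I-P$. With $M_n=M_n(x)$, define
\begin{equation}\label{shift}
m=\sum_{n\ge0}PM_{n+1}^{-1}\big(\Psi(x_n)-\Phi(x_n)\big),\qquad
\Xi=\sum_{n\ge0}PM_{n+1}^{-1}\xi_n .
\end{equation}
Both series converge, the second almost surely, because $\|PM_n^{-1}\|$ decays exponentially.

\begin{theorem}\label{thm:main}
For Lebesgue almost every regular point $x$, the following holds for all $a$ and $\tau$ such that $\kappa$ is not an exponent of $x$. If $\rho\to0$ with $\sigma'=O(\rho)$ and
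\begin{equation}\label{nocancel}
\delta=O(\sigma+\varepsilon+|m|),
\end{equation}
then
\begin{equation}\label{formula}
\Err_{N,r}(X,Y)=\TV\big(\sigma PZ+m+\varepsilon\Xi,\ \sigma'PZ'\big)+o(1).
\end{equation}
\end{theorem}

Condition (\ref{nocancel}) excludes only a truncation error that dominates all other sources and yet cancels in the sum $m$. The interval enters the right side of (\ref{formula}) only through $P$. Hence the error is a step function of $\tau$, with possible jumps at $\tau=(1-a)/\chi_i$, and it stops growing once all positive exponents are included.

\begin{corollary}\label{cor:iff}
In Theorem~\ref{thm:main}, let $\chi_1>\kappa$ and let $Y$ be the true ensemble. Then $\Err_{N,r}(X,Y)\to0$ if and only if $(\varepsilon+|m|)/\sigma\to0$.
\end{corollary}

\begin{proof}
Sufficiency follows from the continuity of translations in $L^1$. If the ratio does not tend to zero, pass to a subsequence on which $\sigma PZ/\rho$ and $(m+\varepsilon\Xi)/\rho$ converge in law to independent vectors $U'$ and $S$, with $S$ not almost surely zero. This is possible by (\ref{nocancel}) and because $\Xi$ has a density on $E$. If $U'+S$ had the law of $U'$, the characteristic function of $S$ would equal $1$ near the origin, which forces $S=0$. So the right side of (\ref{formula}) stays away from zero.
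\end{proof}

In particular $\varepsilon+\delta=o(\sigma)$ suffices for every $\tau$, even though individual trajectories are lost after about $\chi_1^{-1}\ln(1/\varepsilon)$ steps.

For standard Gaussian $\xi_n$, the vector $\Xi$ is Gaussian with covariance
\begin{equation}
W=\sum_{n\ge1}PM_n^{-1}M_n^{-T}P .
\end{equation}
If $Z$ is standard Gaussian too, the error against the true ensemble is, up to $o(1)$, the distance between $\cN(m,\sigma^2I+\varepsilon^2W)$ and $\cN(0,\sigma^2I)$ on $E$. For truncation alone this equals $\operatorname{erf}\big(|m|/(2\sqrt2\,\sigma)\big)$. For round-off alone and $\dim E=1$, integration between the two crossing points of the densities gives
\begin{equation}
\operatorname{erf}\sqrt{\frac{q\ln q}{2(q-1)}}-\operatorname{erf}\sqrt{\frac{\ln q}{2(q-1)}},
\qquad q=1+\frac{\varepsilon^2\|W\|}{\sigma^2}.
\end{equation}
For small ratios these expressions behave as $|m|/(\sigma\sqrt{2\pi})$ and $\varepsilon^2\|W\|/(\sigma^2\sqrt{2\pi e})$. Truncation thus acts at first order and round-off at second order.

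\begin{corollary}\label{cor:gauss}
In Theorem~\ref{thm:main}, let $\chi_1>\kappa$ and $\delta=O(\sigma+\varepsilon)$, let the $\xi_n$ be standard Gaussian, and fix $0<c<1$.
\begin{enumerate}
\item[(a)] If $X_0\sim\cN(x,\sigma^2I)$ and $Y_0\sim\cN\big(x+m,\sigma^2I+\varepsilon^2(W+Q)\big)$, then $\Err_{N,r}(X,Y)\to0$.
\item[(b)] Let $Y_0\sim\cN(x,\sigma^2I)$. If $\varepsilon^2\|W\|\le(1-c)\sigma^2$, then the choice $X_0\sim\cN(x-m,\sigma^2I-\varepsilon^2W)$ gives $\Err_{N,r}(X,Y)\to0$. If $\varepsilon^2\|W\|\ge(1+c)\sigma^2$, then no admissible law of $Z$ does so.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) and in the first part of (b), the rescaled Gaussian densities lie in a compact subset of $L^1$, and the two laws in (\ref{formula}) coincide. In the second part of (b), take the component along the leading eigenvector of $W$. For the computed ensemble its density is at most $(2\pi(1+c)\sigma^2)^{-1/2}$, so its distance from $\cN(0,\sigma^2)$ is bounded below in terms of $c$.
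\end{proof}

Part (a) is a precise form of the equivalence suggested in \cite{LiaoQin}, with the physical disturbance placed in the initial condition.

\subsection{Three lemmas}

A \emph{block} is a compact set $\Gamma$ of regular points on which $e_i$ and $\chi_i$ are continuous and the limits (\ref{regular}) are uniform. By the theorems of Lusin and Egorov, countably many blocks cover almost all regular points. Hence almost every regular point belongs to a block and is a Lebesgue density point of it.

Below, $C$ and $c$ are positive constants. The letter $K$ stands for quantities of size $e^{o(N)}$, uniform on $\Gamma$, which may increase from line to line. Thus powers of $N$ and of $K$ are absorbed in $K$, and $Ke^{-cN}\to0$.

Suppose that for some $k\ge1$ and $0\le\gamma_-<\gamma_+$ we have, throughout $\Gamma$,
\begin{equation}\label{gap}
\chi_i\ge\gamma_+\quad(i\le k),\qquad \chi_i\le\gamma_-\quad(i>k).
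\end{equation}
Let $P_y=\sum_{i\le k}e_ie_i^T$ and $Q_y=I-P_y$. Since $\|M_ne_ie_i^TM_j^{-1}\|=|M_ne_i|\,|M_j^{-T}e_i|$, for $y\in\Gamma$ and $0\le n,j\le N$ we have
\begin{equation}\label{dich}
\begin{aligned}
\|M_nQ_yM_j^{-1}\|&\le Ke^{\gamma_-(n-j)} &&(j\le n),\\
\|M_nP_yM_j^{-1}\|&\le Ke^{\gamma_+(n-j)} &&(j\ge n).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:linear}
Let $y\in\Gamma$ and $n\le N$, with $N$ large. Suppose that $w_{j+1}=(A_j+B_j)w_j+b_j$ and $|b_j|\le\bar b$ for $0\le j<n$.
\begin{enumerate}
\item[(a)] If (\ref{gap}) holds and $\|B_j\|\le\beta\le e^{-cN}$, then
\[
\Big|P_yw_0+\sum_{j<n}P_yM_{j+1}^{-1}b_j\Big|\le Ke^{-\gamma_+n}|w_n|+K\beta(|w_0|+\bar b).
\]
\item[(b)] If $\gamma\ge\max\{\chi_1(y),0\}$, $\|B_j\|\le e^{-cN}+C|w_j|$ and $(|w_0|+\bar b)e^{\gamma N}\le e^{-cN}$, then $|w_j|\le Ke^{\gamma j}(|w_0|+\bar b)$ for $j\le n$.
\end{enumerate}
\end{lemma}

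\begin{proof}
Put $f_j=B_jw_j+b_j$. Variation of constants, forward for the $Q_y$ part and backward for the $P_y$ part, gives
\begin{equation}\label{voc}
\begin{aligned}
w_i={}&M_iQ_yw_0+\sum_{j<i}M_iQ_yM_{j+1}^{-1}f_j\\
&+M_iP_yM_n^{-1}w_n-\sum_{i\le j<n}M_iP_yM_{j+1}^{-1}f_j .
\end{aligned}
\end{equation}
Let $S=\max_ie^{-\gamma_+i}|w_i|$. By (\ref{dich}), $S\le K(|w_0|+e^{-\gamma_+n}|w_n|+\bar b+\beta S)$, and the last term can be absorbed because $K\beta\to0$. By (\ref{voc}) with $i=0$, the vector to be estimated in (a) equals $P_yM_n^{-1}w_n-\sum_jP_yM_{j+1}^{-1}B_jw_j$. Its norm is at most $Ke^{-\gamma_+n}|w_n|+K\beta S$, which proves (a).

In (b) we have $\|M_iM_j^{-1}\|\le K_0e^{\gamma(i-j)}$ for $j\le i\le N$, with $1\le K_0=e^{o(N)}$. So $S_i=\max_{j\le i}e^{-\gamma j}|w_j|$ satisfies
\[
S_{i+1}\le K_0N(|w_0|+\bar b)+K_0N(e^{-cN}+Ce^{\gamma N}S_i)S_i .
\]
If $S_i\le2K_0N(|w_0|+\bar b)$, the last term is at most $S_i/2$. The same bound therefore holds for $S_{i+1}$, and (b) follows by induction.
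\end{proof}

Call a family of maps $H$, defined on compact sets, \emph{almost volume preserving} if they are continuous and injective and $\vol H(B)=(1+o(1))\vol B$ uniformly over Borel sets $B$. Write $F^{(n)}=F_{n-1}\circ\dots\circ F_0$. Treating finite-time shadowing as a linear inversion problem followed by a contraction is standard \cite{ChowPalmer}. We choose boundary conditions that do not depend on the orbit, which gives control of the volume.

\begin{lemma}\label{lem:shadow}
Assume (\ref{gap}), and let $P$ be an orthogonal projection of rank $k$, with range $E$, such that $\|P_y-P\|\le\frac12$ on $\Gamma$. Given probability measures $\nu_N$, there are compact sets $G=G_N\subset\Gamma$ with $\nu_N(\Gamma\setminus G)\to0$ and with the following property. Let positive weights $\omega_n$ and $C^1$ maps $F_n$ satisfy
\[
e^{\gamma_-}\le\frac{\omega_{n+1}}{\omega_n}\le e^{\gamma_+},\quad \omega_N\le e^{-cN},\quad
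|F_n-\Phi|\le\omega_{n+1},\quad \|DF_n-D\Phi\|\le e^{-cN}.
\]
Then for large $N$ there is an almost volume preserving map $H:G\to\R^d$ with
\[
H(y)-y\in E,\qquad |F^{(n)}(H(y))-y_n|\le K\omega_n\quad(0\le n\le N).
\]
\end{lemma}

\begin{proof}
\emph{The set $G$.} Let $\ell$ be a uniformly distributed $k\times d$ matrix with orthonormal rows. Its least singular value on a given $k$-dimensional subspace is almost surely positive, and has a law that does not depend on the subspace. By Fubini's theorem we can fix $\ell=\ell_N$ so that
\[
G=\{y\in\Gamma:\ |\ell z|\ge|z|/N\ \text{for all } z\in M_N(y)E\}
\]
satisfies $\nu_N(\Gamma\setminus G)\to0$.

\emph{The linear problem.} Let $Q=I-P$. For $y\in G$ and $w=(w_0,\dots,w_N)$ define
\[
\cL w=\big(Qw_0,\ (w_{n+1}-A_nw_n)_{n<N},\ \ell w_N\big)\in E^\perp\times(\R^d)^N\times\R^k .
\]
Both spaces have dimension $d(N+1)$. Use the norms $\|w\|=\max_n|w_n|/\omega_n$ and $\|(u,f,v)\|=\max\{|u|/\omega_0,\max_n|f_n|/\omega_{n+1},|v|/\omega_N\}$.

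Let $\Pi$ project onto $E$ along the range of $Q_y$. Then $\|\Pi\|\le2$ and $\Pi=P_y+Q_y\Pi P_y$. As $\|M_nQ_y\Pi P_yM_j^{-1}\|\le Ke^{\gamma_-n-\gamma_+j}$, the bounds (\ref{dich}) also hold with $\Pi$ and $I-\Pi$ in place of $P_y$ and $Q_y$. Given $(u,f,v)$ of norm one, put
\[
w_n'=M_n(I-\Pi)u+\sum_{j<n}M_n(I-\Pi)M_{j+1}^{-1}f_j-\sum_{n\le j<N}M_n\Pi M_{j+1}^{-1}f_j .
\]
The first two components of $\cL w'$ are $u$ and $f$, and the condition on the weights gives $\|w'\|\le K$. Choose $z\in M_NE$ with $\ell z=v-\ell w_N'$; then $|z|\le K\omega_N$. The sequence $w_n=w_n'+M_n\Pi M_N^{-1}z$ solves $\cL w=(u,f,v)$, and $\|w\|\le K$. So $\cL$ is invertible, with $\|\cL^{-1}\|\le K_1=e^{o(N)}$.

\emph{Existence.} Put $R_n(z)=F_n(y_n+z)-y_{n+1}-A_nz$ and consider the map
\[
w\mapsto\cL^{-1}\big(0,(R_n(w_n))_{n<N},0\big)
\]
on the ball $\|w\|\le2K_1$. It sends $0$ to a point of norm at most $K_1$, and its Lipschitz constant is at most $K_1(e^{-cN}+CK_1\omega_N)\to0$. It therefore has a unique fixed point $w$, continuous in $y$. Then $y_n+w_n$ is an orbit of the maps $F_n$, with $Qw_0=0$ and $\ell w_N=0$. Define $H(y)=y+w_0$.

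\emph{Injectivity.} Suppose that $H(y)=H(y')$, and let $v_n=y_n'-y_n$. Then $\|v\|\le4K_1$, $Qv_0=0$, $\ell v_N=0$ and $|v_{n+1}-A_nv_n|\le C|v_n|^2$. Hence $\|v\|\le4CK_1^2\omega_N\|v\|$, so $v=0$.

\emph{Volume.} Let $T(z)=(Qz,\ell\Phi^N(z))$ and $\tilde T(z)=(Qz,\ell F^{(N)}(z))$, so that $\tilde T\circ H=T$ on $G$. Let $\tilde\cL$ be $\cL$ with $A_n$ replaced by $DF_n(y_n+w_n)$. The substitution $w\mapsto(w_0,(w_{n+1}-A_nw_n)_n)$ has determinant one, and it shows that $|\det\cL|=|\det DT(y)|$. In the same way $|\det\tilde\cL|=|\det D\tilde T(H(y))|$. Now $\|\cL^{-1}\tilde\cL-I\|\le Ke^{-cN}$. All $d(N+1)$ eigenvalues of $\cL^{-1}\tilde\cL$ are within this distance of $1$, so its determinant is $1+o(1)$. Being continuous, $H$ agrees near each point of $G$ with a local diffeomorphism $\tilde T^{-1}\circ T$, whose Jacobian on $G$ has modulus $1+o(1)$. Together with injectivity this proves the lemma.
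\end{proof}

\begin{lemma}\label{lem:transport}
Let $\zeta$ have a density, let $x,v\in\R^d$, and let $s\to0$. Let $H:G\to\R^d$, depending on $s$, be almost volume preserving. Suppose that $H(y)=y-sv+o(s)$, uniformly for $y\in G$ with $|y-x|\le Rs$, for each $R$. Then $Y_*=x+s(\zeta+v)$ can be coupled with a copy $X_*$ of $x+s\zeta$ so that
\[
\Pr\big(Y_*\in G,\ X_*=H(Y_*)\big)\ge\Pr(Y_*\in G)-o(1).
\]
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $s=1$, and let $p$ be the density of $\zeta$. On the event $Y_*\in G$, $|Y_*|\le R$, the vector $H(Y_*)$ has density $(1+o(1))\,p(H^{-1}(z)-v)$. It is thus enough to show that
\[
\int_{G\cap\{|y|\le R\}}|p(y-v)-p(H(y))|\,dy\to0
\]
and then to let $R\to\infty$. For continuous $p$ of compact support this is clear. The general case follows by approximation in $L^1$, since composition with $H$ increases $L^1$ norms by at most a factor $1+o(1)$.
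\end{proof}

When $\sigma\ll\varepsilon$, the spread of the computed ensemble comes from round-off. To treat all cases together, let $s=\sigma+\varepsilon>0$ and put
\begin{equation}\label{absorb}
\tilde X_0=\Psi^{-1}(X_1),\qquad F_0=\Psi,\qquad F_n=\Psi+\varepsilon\xi_n\quad(n\ge1).
\end{equation}
Then $X_n=F^{(n)}(\tilde X_0)$ for $n\ge1$, and $\tilde X_0$ is independent of the maps $F_n$. Almost surely $\max_{n<N}|\xi_n|=o(N)$, so $\|F_n-\Phi\|_{C^1}\le N(\delta+\varepsilon)$ for $n<N$ and large $N$.

Suppose that $\rho\to0$ and that $\sigma/s$, $\varepsilon/s$ and the density of $Z$ converge. As a function of $(Z,\xi_0)$, the vector $(\tilde X_0-x)/s$ then converges locally in $C^1$ to
\begin{equation}\label{zeta}
\lim(\sigma/s)\,Z+\lim(\varepsilon/s)\,M_1(x)^{-1}\xi_0 .
\end{equation}
This linear function is invertible in at least one of its two arguments. Conditioning on the other one and changing variables, we see that the convergence holds in total variation and that the limit has a density.

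\subsection{Proof of Theorem~\ref{thm:main}}

Let $x\in\Gamma$ be a density point of a block $\Gamma$. If $\chi_1<\kappa$, Lemma~\ref{lem:linear}(b) at $y=x$ shows that both ensembles stay within $o(r)$ of $x_n$ with probability tending to one. Both sides of (\ref{formula}) then tend to zero.

Now let $\chi_1>\kappa$. Choose $0<\gamma_-<\kappa<\gamma_+$ so that $x$ has no exponent in $[\gamma_-,\gamma_+]$. After intersecting $\Gamma$ with a small closed ball around $x$, we have (\ref{gap}) and $\|P_y-P\|\le\frac12$. By (\ref{scales}),
\begin{equation}\label{small}
Kre^{-\gamma_+N}=o(\rho),\qquad K\rho e^{\gamma_-N}=o(r).
\end{equation}
On $\Gamma$ we have $\|P_yM_j(y)^{-1}\|\le Ce^{-\kappa j}$ for all $j$, and each of these matrices is continuous in $y$. Also $\Psi-\Phi$ has Lipschitz constant at most $\delta$, and $\sum_je^{-\kappa j}|\xi_j|<\infty$ almost surely. Dominated convergence gives, almost surely and uniformly for $y\in\Gamma$ with $|y-x|=O(\rho)$,
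\begin{equation}\label{sum}
\sum_{j<N}P_yM_{j+1}(y)^{-1}\big[\Psi(y_j)-\Phi(y_j)+\varepsilon\xi_j\big]=m+\varepsilon\Xi+o(\rho).
\end{equation}

It suffices to prove (\ref{formula}) along subsequences on which $\sigma/\rho$, $\varepsilon/\rho$, $\sigma'/\rho$, $m/\rho$, the densities of $Z$ and $Z'$, and $\Err_{N,r}(X,Y)$ all converge. Then
\[
U_\rho=(\sigma PZ+m+\varepsilon\Xi)/\rho,\qquad U_\rho'=\sigma'PZ'/\rho
\]
converge in law, say to $U$ and $U'$.

\emph{Lower bound.} Take an optimal coupling in (\ref{dual}), extended to the variables $Z$, $Z'$ and $\xi_n$. Let $\Omega$ be the event that $Y_0\in\Gamma$ and $\max_{n\le N}|X_n-Y_n|\le r$. Since $x$ is a density point, $\Pr(Y_0\in\Gamma)\to1$, and so $\Err_{N,r}\ge1-\Pr(\Omega)-o(1)$.

On $\Omega$ apply Lemma~\ref{lem:linear}(a) with $y=Y_0$, $n=N$ and
\[
w_j=X_j-Y_j,\qquad b_j=\Psi(y_j)-\Phi(y_j)+\varepsilon\xi_j,\qquad \beta=\delta+Cr .
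\]
By (\ref{small}) the resulting bound is $o(\rho)$ in probability. Using (\ref{sum}) and $P_y\to P$, we obtain
\[
|U_\rho-U_\rho'|\,\mathbf 1_\Omega\to0\quad\text{in probability}.
\]
Any limit law of the pair $(U_\rho,U'_\rho)$ is therefore a coupling with $\Pr(U\ne U')\le\lim\Err_{N,r}$. Hence
\begin{equation}\label{lower}
\lim\Err_{N,r}(X,Y)\ge\TV(U,U').
\end{equation}

\emph{Degenerate cases.} If $(\sigma+\varepsilon)/\rho\to0$, then $U$ is a nonzero constant by (\ref{nocancel}). Otherwise $U_\rho$ contains an independent summand, a multiple of $PZ$ or of $PM_1^{-1}\xi_0$, whose density on $E$ converges in $L^1$. Then $U$ has a density and $U_\rho\to U$ in total variation. Similarly, either $U'=0$, or $U'$ has a density and $U'_\rho\to U'$ in total variation. If $U$ or $U'$ is constant, it follows that $\TV(U,U')=1$. Both sides of (\ref{formula}) then tend to $1$, by (\ref{lower}) and lower semicontinuity. It remains to reverse (\ref{lower}) when both have densities.

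\emph{Upper bound.} Let $Y[V]$ denote the clean ensemble started from $x+\rho V$. Suppose that $\zeta$ has a density and that deterministic maps $F_j$ satisfy $\|F_j-\Phi\|_{C^1}\le N\rho$. Suppose also that, for a fixed $v\in E$,
\begin{equation}\label{hyp}
\sum_{j<N}P_yM_{j+1}(y)^{-1}\big[F_j(y_j)-\Phi(y_j)\big]=\rho v+o(\rho)
\end{equation}
uniformly for $y\in\Gamma$ with $|y-x|=O(\rho)$. We claim that
\begin{equation}\label{claim}
\Err_{N,r}\Big(\big(F^{(n)}(x+\rho\zeta)\big)_n,\ Y[\zeta+v]\Big)\to0 .
\end{equation}
Apply Lemma~\ref{lem:shadow} with $\omega_n=N\rho e^{\gamma_-n}$, taking for $\nu_N$ the law of $x+\rho(\zeta+v)$. Then $\nu_N(G)\to1$ because $x$ is a density point. The differences $w_n=F^{(n)}(H(y))-y_n$ are $o(r)$ by (\ref{small}), and $|w_0|\le K\rho$. Lemma~\ref{lem:linear}(a), with $\beta=O(r)$ and $\bar b=N\rho$, gives $P_yw_0=-\rho v+o(\rho)$ for $y\in G$ with $|y-x|=O(\rho)$. Since $w_0\in E$ and $P_y\to P$, this means $H(y)=y-\rho v+o(\rho)$. Lemma~\ref{lem:transport} and (\ref{dual}) now give (\ref{claim}).

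We use the claim twice. First condition on $\xi_1,\xi_2,\dots$ and take the maps (\ref{absorb}). Let $\zeta$ be the limit in total variation of $(\tilde X_0-x)/\rho$, which is a positive multiple of (\ref{zeta}). Condition (\ref{hyp}) is (\ref{sum}) with $\xi_0$ replaced by zero. Replacing $X_0$ by $\tilde X_0$ changes the path by $O(\rho)$ in probability. Averaging (\ref{claim}) over the noise therefore gives
\[
\Err_{N,r}(X,Y[V])\to0,\qquad V=\zeta+v,
\]
where $V$ has a density and $PV$ has the law of $U$. Also $\Err_{N,r}(Y,Y[V'])\to0$, where $V'$ is the limit in total variation of $\sigma'Z'/\rho$, and $PV'$ has the law of $U'$.

Second, for $u\in E^\perp$ take $F_0=\Phi(\,\cdot+\rho u)$ and $F_j=\Phi$ for $j\ge1$. The sum in (\ref{hyp}) is $\rho P_yu+O(\rho^2)=o(\rho)$. Hence $\Err_{N,r}(Y[V+u],Y[V])\to0$, and likewise for $V'$. Average over $u=t\Theta$, where $\Theta$ is an independent standard Gaussian vector in $E^\perp$. The triangle inequality gives, for every $t>0$,
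\[
\lim\Err_{N,r}(X,Y)\le\TV(V+t\Theta,V'+t\Theta).
\]
Couple $V$ and $V'$ so that $\Pr(PV\ne PV')=\TV(U,U')$. When $PV=PV'$, the conditional laws of $V+t\Theta$ and $V'+t\Theta$ are Gaussians on the same affine space, with fixed means and variance $t^2$. Their distance tends to zero as $t\to\infty$. Thus $\lim\Err_{N,r}(X,Y)\le\TV(U,U')$, which completes the proof. \qed

\subsection{Statistics at a single time}

We next ask when the error appears in a mean or a probability distribution at one instant. This requires some mixing. Let $u$ be a random vector with a fixed smooth density supported in the unit ball. For an observable $g$ with bounded $C^1$ norm, put
\[
g_{l,\theta}(z)=\big\langle g(\Phi^l(z+\theta u))\big\rangle .
\]
This function has Lipschitz constant at most $C/\theta$, uniformly in $l$. A set $\cA$ of finite volume is said to \emph{relax} to a probability measure $\mu$ if there is $C_*>0$ such that, for every such $g$,
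\begin{equation}\label{relax}
\lim_{\theta\to0}\ \sup_{j,l\ge C_*\ln(1/\theta)}\ \int_\cA\big|g_{l,\theta}(\Phi^j(y))-\mu(g)\big|\,dy=0,
\end{equation}
where $\mu(g)=\int g\,d\mu$. We verify this below for the Lorenz equation.

\begin{theorem}\label{thm:single}
Let $\cA$ be a set of regular points of finite volume. Suppose that each has a positive exponent and that all their positive exponents lie in $[\lambda_-,\lambda_+]$, where $\lambda_->0$. Let $s=\sigma+\varepsilon\to0$, let $\delta\le s^\alpha$ for some $0<\alpha\le1$, and let $N/\ln(1/s)\to\tau\in(0,\infty)$. Then the following limits hold in Lebesgue measure with respect to the centre $x\in\cA$.
\begin{enumerate}
\item[(a)] If $\tau<1/\lambda_+$, then $\langle g(X_N)\rangle-g(\Psi^N(x))\to0$.
\item[(b)] If $\tau>1/\lambda_-$ and $\cA$ relaxes to $\mu$, then $\langle g(X_N)\rangle\to\mu(g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
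Up to a set of arbitrarily small volume, $\cA$ is a finite union of blocks of positive volume to which Lemma~\ref{lem:shadow} applies with $\gamma_-=0$ and $\gamma_+=\lambda_-$. Fix one block $\Gamma$, and let $\nu_N$ be normalized volume on it. We may pass to a subsequence on which (\ref{zeta}) applies.

The shadowing maps $H$ used below move points by $o(1)$. So $H(G)$ lies in a shrinking neighbourhood of the compact set $\Gamma$, and it has volume $\vol\Gamma+o(1)$. Therefore
\begin{equation}\label{cover}
\vol(\Gamma\setminus H(G))\to0 .
\end{equation}

(a) Take $F_n=\Psi$ and $\omega_n=s^\alpha$. By (\ref{cover}) we may assume that $x=H(y)$ with $y\in G$. The differences $w_j=X_j-\Psi^j(x)$ satisfy the recursion of Lemma~\ref{lem:linear} along the orbit of $y$, with $b_j=\varepsilon\xi_j$ and $\|B_j\|\le Ks^\alpha+C|w_j|$. Part (b) of that lemma gives $|w_N|\le Kse^{\lambda_+N}\to0$ with probability tending to one.

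(b) We thicken the ensemble shortly before time $N$, a device that goes back to Margulis \cite{Margulis}. Put $\theta=s^\eta$, $l=\lceil C_*\ln(1/\theta)\rceil$ and $j=N-l$, and let $L=\max\{1,\sup\|D\Phi\|\}$. Choose $0<\eta<\alpha$ so small that, for small $s$,
\begin{equation}\label{eta}
j\ge l,\qquad e^{-\lambda_-j}\le s,\qquad N^2L^ls^\alpha\to0 .
\end{equation}
Fix $\xi_1,\xi_2,\dots$ and $u$. Let $F_n$ be given by (\ref{absorb}), and let $\hat F_n=F_n$ except that $\hat F_{j-1}=F_{j-1}+\theta u$. Lemma~\ref{lem:shadow}, with the constant weights $2Ns^\alpha$ and $2\theta$ respectively, gives shadowing maps $H$ and $\hat H$ on the same set $G$.

For $y\in G$, the $F$-orbit of $H(y)$ and the $\hat F$-orbit of $\hat H(y)$ stay within $K\theta$ of $y_n$. Up to time $j-1$ they follow the same maps. Their difference $w_n$ therefore satisfies Lemma~\ref{lem:linear}(a) with $n=j-1$, $\bar b=0$ and $\beta=K\theta$. Since $w_0\in E$,
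\[
|w_0|\le2|P_yw_0|\le K\theta e^{-\lambda_-j}+K\theta|w_0|,
\]
and so $|w_0|=o(s)$. Thus $J=\hat H\circ H^{-1}$ is almost volume preserving on $H(G)$ and moves points by $o(s)$. Moreover $\hat F^{(N)}(J(z))-F^{(N)}(z)\to0$ uniformly on $H(G)$.

For fixed values of $Z$ and $\xi_0$, the map $x\mapsto\tilde X_0$ is a diffeomorphism that tends to the identity in $C^1$. With (\ref{cover}) this gives $\int_\Gamma\Pr(\tilde X_0\notin H(G))\,dx\to0$. Lemma~\ref{lem:transport}, applied to $J$ with $v=0$, now shows that
\[
\langle g(F^{(N)}(\tilde X_0))\rangle-\langle g(\hat F^{(N)}(\tilde X_0))\rangle\to0\quad\text{in }L^1(\Gamma).
\]
By the last condition in (\ref{eta}), the final $l$ maps may be replaced by $\Phi$ at a cost $o(1)$. Averaging over $u$ and the noise, we get
\[
\langle g(X_N)\rangle-\langle g_{l,\theta}(X_j)\rangle\to0\quad\text{in }L^1(\Gamma).
\]
Finally, when $\tilde X_0=H(y)$ we have $|X_j-y_j|\le Ks^\alpha=o(\theta)$, so that $g_{l,\theta}(X_j)=g_{l,\theta}(y_j)+o(1)$. For fixed noise and fixed $Z$, the substitution $x\mapsto y$ almost preserves volume. The conclusion follows from (\ref{relax}) and dominated convergence.
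\end{proof}

\subsection{The Lorenz equation}

Let $\phi_t$ be the flow of (\ref{lorenz}), so that $\Phi=\phi_h$, and let $\Lambda$ be the attractor whose existence was proved by Tucker \cite{Tucker}. Its only equilibrium is the origin, which is hyperbolic. We use three published facts.
\begin{enumerate}
\item[(L1)] $\Lambda$ carries an ergodic invariant probability measure $\mu$ with a positive Lyapunov exponent $\lambda$. Lebesgue almost every point in the basin of attraction is generic for $\mu$, that is, its time averages of continuous functions converge to their $\mu$-averages. The conditional measures of $\mu$ on the two-dimensional centre-unstable manifolds are absolutely continuous \cite{APPV}, with positive densities \cite{LY}.
\item[(L2)] A forward invariant neighbourhood of $\Lambda$ has an invariant $C^1$ foliation by curves that the flow contracts at a uniform exponential rate. It is transverse to the centre-unstable manifolds. Under the tangent flow, any vector not tangent to it eventually keeps a definite angle from it \cite{AM17}.
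\item[(L3)] There are $C,c>0$ such that $|\mu(\psi\cdot g\circ\phi_t)-\mu(\psi)\mu(g)|\le Ce^{-ct}\|\psi\|_{C^1}\|g\|_{C^1}$ for $t\ge0$ \cite{AM16}.
\end{enumerate}

\begin{proposition}\label{prop:lorenz}
Almost every point in the basin of $\Lambda$ is regular, with exactly one positive exponent, $\chi_1=\lambda h$. Every bounded measurable subset $\cA$ of the basin relaxes to $\mu$.
\end{proposition}

\begin{proof}
\emph{Regularity.} Let $x$ be generic. After a time shift it lies in the neighbourhood of (L2). Suppose that $|\phi_t(x)|\le e^{-\eta t}$ for some $\eta>0$ and arbitrarily large $t$. The orbit then stays within $e^{-\eta t/2}$ of the origin for a further time proportional to $t$, which contradicts $\mu(\{0\})=0$. So the velocity along the orbit has length $e^{o(t)}$. In particular it is not tangent to the stable foliation, and it eventually keeps a definite angle from it.

The length of a stable vector has an exact growth rate $\lambda_s<0$, because its logarithmic derivative is a continuous function of position. The area spanned by this vector and the velocity has the same rate, and volume has rate $-41/3$. Lyapunov's criterion \cite{BP} states that an orbit is regular when the volumes along a complete flag have exact growth rates, the exponents being their successive differences. Here these are $\lambda_s$, $0$ and $-41/3-\lambda_s$. They are the same for all generic points, so the last one is $\lambda$.

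\emph{Relaxation at $\mu$-typical points.} Take a box of the stable foliation, with a $C^1$ projection $\pi$ along its curves onto a plane region. Take a smooth function $\psi_0\ge0$ supported in the box, with $\mu(\psi_0)>0$. By (L1) and transversality, $\pi_*(\psi_0\mu)$ has a density $f$. For $\mu$-almost every $z$ with $\psi_0(z)>0$, the point $\pi(z)$ is a Lebesgue point of $f$ and $f(\pi(z))>0$. Fix such a $z$, let $p_\theta$ be the density of $\pi(z)+\theta D\pi(z)u$, and put
\[
\psi=\psi_0\cdot(p_\theta\circ\pi)/f(\pi(z)).
\]
As $\theta\to0$, both $\pi_*(\psi\mu)$ and the law of $\pi(z+\theta u)$ differ from $p_\theta$ by $o(1)$ in total variation. The oscillation of $g\circ\Phi^l$ on a stable curve tends to zero uniformly as $l\to\infty$. Since $\|\psi\|_{C^1}=O(\theta^{-3})$, (L3) gives
\[
g_{l,\theta}(z)=\mu(\psi\cdot g\circ\Phi^l)+o(1)=\mu(g)+O(\theta^{-3}e^{-chl})+o(1).
\]
Finitely many sets $\{\psi_0>0\}$ cover the support of $\mu$. For $C_*>3/(ch)$ it follows that
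\begin{equation}\label{mutyp}
\sup_{l\ge C_*\ln(1/\theta)}\int|g_{l,\theta}-\mu(g)|\,d\mu\to0 .
\end{equation}

\emph{Passage to volume.} In one such box, each open piece of a centre-unstable manifold projects onto an open set. Some disc $D$ with rational centre and radius is therefore covered by a family of pieces of positive measure, all lying in $\{\psi_0>0\}$. The conditional densities are positive, so $f>0$ almost everywhere on $D$. The open set $\pi^{-1}(D)$ has positive $\mu$-measure, and every generic orbit enters it.

Thus, apart from an arbitrarily small mass, volume on $\cA$ is a finite sum of measures $\nu$, each carried into $\pi^{-1}(D)$ by some $\phi_{t_0}$. The measure $\pi_*(\phi_{t_0})_*\nu$ has a density $f_1f$, and after discarding a further small mass we may assume that $f_1$ is bounded. Then $\nu'=(f_1\circ\pi)\psi_0\mu\le C\mu$ has the same projection. Couple $(\phi_{t_0})_*\nu$ and $\nu'$ along stable curves. By (L2) and the invariance of $\mu$, this couples $(\Phi^j)_*\nu$ to a measure bounded by $C\mu$, at a distance that is exponentially small in $j$. If $C_*$ is large enough in terms of the contraction rate, the distance is $o(\theta)$ for $j\ge C_*\ln(1/\theta)$. Since $g_{l,\theta}$ has Lipschitz constant at most $C/\theta$, (\ref{relax}) follows from (\ref{mutyp}).
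\end{proof}

Theorem~\ref{thm:main} therefore holds at almost every centre in the basin of $\Lambda$, with $\dim E=1$ whenever $\kappa<\lambda h$. For a single time we obtain the following description.

\begin{corollary}\label{cor:lorenz}
For the Lorenz equation, let $\sigma\to0$, $\varepsilon=\sigma^\alpha$ with $0<\alpha<1$, and $\delta\le\varepsilon$. Let $t=Nh$ satisfy $\lambda t/\ln(1/\sigma)\to\vartheta\in(0,\infty)$. The following hold for the averages of every observable with bounded $C^1$ norm, in measure with respect to the centre $x$ in any bounded part of the basin.
\begin{enumerate}
\item[(a)] If $\vartheta<\alpha$, the true and computed ensembles both concentrate at $\phi_t(x)$.
\item[(b)] If $\alpha<\vartheta<1$, the true ensemble concentrates at $\phi_t(x)$, while the computed one converges to $\mu$. In particular, the true variance of $g$ tends to $0$ and the computed variance tends to $\mu(g^2)-\mu(g)^2$.
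\item[(c)] If $\vartheta>1$, both ensembles converge to $\mu$. For this part it is enough that $\varepsilon,\delta\le\sigma^\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:single} with $\lambda_\pm=\lambda h$, once to (\ref{num}) and once with $\varepsilon=\delta=0$. In (a), Lemma~\ref{lem:linear}(b) gives $\Psi^N(x)-\Phi^N(x)\to0$. In (c), pass to subsequences on which $N/\ln(1/s)$ converges.
\end{proof}

Part (b) is the behaviour seen in the round-off experiment of \cite{LiLiao}, where $\varepsilon=10^{-16}$ and $\sigma=10^{-30}$, and the computed mean settled well before the true one. Truncation error acts differently. By Theorem~\ref{thm:single} with $\varepsilon=0$, it leaves the relaxation time unchanged to leading order, and until then the ensemble follows the orbit of $\Psi$ instead of that of $\Phi$.

\section{Conclusions}

Over any fixed multiple of the predictability time, numerical noise changes the statistics of a microscopic ensemble exactly as the initial displacement $m+\varepsilon\Xi$ would. The resulting error is given by (\ref{formula}). Reliability is thus decided by the size of this displacement relative to the physical uncertainty. Time-dependent statistics are correct when the ratio is small, long after individual trajectories have been lost. When the ratio is large, even statistics that have become steady can be wrong, as Corollary~\ref{cor:lorenz}(b) shows. For Gaussian round-off the error can be removed by changing the initial ensemble, up to the threshold $\varepsilon^2\|W\|=\sigma^2$.

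The results have definite limits. They are asymptotic, carry no rate of convergence, and concern typical centres, so they do not certify a particular run. They cover times proportional to the logarithm of the inverse noise level, and not infinite times. Round-off is represented by the additive random model of \cite{LiLiao}. Theorem~\ref{thm:main} applies to the five-mode and seven-mode models, and to any Galerkin truncation of the Navier--Stokes equations, at almost every regular point. We have not proved that almost every point of those systems is regular.

\end{document}
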